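# A Universally Optimal Auction for Queues with Private Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a queue whose customers privately know their reward from service, pay a waiting cost, and may leave the line at any time. A mechanism is universally optimal if, whatever the parameters, it has an equilibrium that achieves the social optimum. The known universally optimal regimes for an observable queue rely on identical customers, exponential service, and preemption. We show that all three can be dropped if customers bid for their places. Our auction has no parameters: each newcomer bids against every customer in line, and whoever ends up ahead pays the bid of the other. It is universally optimal in the M/M/$s$ queue with heterogeneous servers, where all its monotone equilibria are efficient. With one additional bid, it is universally optimal in the M/G/1 queue without preemption. The distribution of the bounded rewards is arbitrary, and waiting costs may grow with rewards, at most proportionally. The proof also identifies the optimal policy in both models.

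## 1 Introduction

The operator of a queue seldom knows what service is worth to its customers or how fast they will arrive. Yet both determine how long the queue should be. In the observable M/M/1 model of Naor (1969), customers who are served first-come-first-served (FCFS) join too often, and the toll that corrects this depends on every parameter. Hassin (1985) found a remedy that depends on none. Under last-come-first-served with preemption (LCFS-PR), the customer at the back delays nobody, so she leaves exactly when society wants her to. Scarsini and Shmaya (2024) call a regime that is efficient for all parameters *universally optimal*, and they characterize these regimes for the M/M/$s$ queue.

This theory assumes identical customers and exponential service. Scarsini and Shmaya also prove that every universally optimal regime must sometimes interrupt a service. Moreover, under LCFS-PR a customer at the back would like to leave and rejoin as a newcomer.

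Unequal rewards break the idea on which the theory rests. Efficiency now requires that low-reward newcomers wait behind high-reward incumbents, or be turned away because of them. Even the last customer in line then harms future arrivals, and she must be charged for it. The right charge depends on the whole distribution of rewards. The mechanism of Che and Choi (2025), for instance, computes it from the parameters.

Can one rule, with no parameters, make an observable queue efficient when rewards are private? Can it do so with general service times and without preemption? We answer both questions affirmatively. The rule is an auction held at each arrival. The newcomer bids against every incumbent, and in each pair the one who ends up ahead pays the other's bid. There are two main contributions.

First, we prove that the auction is universally optimal in the M/M/$s$ queue with heterogeneous servers and private rewards. In fact, all its monotone equilibria are efficient. With identical customers it serves them FCFS and never interrupts a service.

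Second, we prove that the auction is universally optimal in the M/G/1 queue without preemption, for every service distribution with finite mean. The only change is that the customer in service pays each newcomer's bid for immediate service.

One identity explains both results. Let $v_k(r)$ be what position $k$ is worth to a customer with reward $r$, and let $d_k=v_k-v_{k+1}$. We show that $d_k$ is nondecreasing in $r$. Hence, inserting a newcomer with reward $y$ into a line with rewards $r_1\ge\dots\ge r_n$ changes the total value of the line by
$$
v_1(y)-\sum_{k=1}^n\min\{d_k(r_k),d_k(y)\}.
$$
The first term does not depend on who is waiting. The $k$-th term of the sum involves only the newcomer and the $k$-th incumbent. It is exactly what she loses in a second-price contest with him: she either pays $d_k(y)$ or gives up $d_k(r_k)$. Pairwise contests therefore make the incumbents bear the full congestion cost.

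### 1.1 Related Work

Hassin and Haviv (2003) survey strategic queueing, including the objections to LCFS-PR. Xu and Shanthikumar (1993) extended Hassin's result to several servers. Wang (2016) and Haviv and Oz (2016) proposed further regimes for identical customers. In a related assignment model, Righter (2011) showed that last-come-first-served priority is no longer socially optimal when agents have different types.

For *unobservable* queues, parameter-free priority auctions are well understood; see Hassin (1995), Afèche and Mendelson (2004), and Kittsteiner and Moldovanu (2005). There, the decision to join does not respond to the state of the queue. Our benchmark is a planner who sees the state and all rewards and can expel customers. To our knowledge, no parameter-free auction was known to attain it.

The closest paper is Che and Choi (2025). For the M/M/1 queue with private rewards and a common known waiting cost, they show that the optimal policy serves the highest reward first and uses rank-dependent cutoffs. They implement it in dominant strategies, with reserve prices computed from the parameters. They also treat revenue and storable goods, which we do not. We remove the need to know the parameters, and we extend the cutoff structure to heterogeneous servers, general service times, and reward-dependent waiting costs.

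Charging for externalities in queues goes back to Dolan (1978). The efficient dynamic mechanisms of Parkes and Singh (2003), Bergemann and Välimäki (2010), and Athey and Segal (2013) require the designer to know the stochastic model and solve a control problem. One could ask the customers to report the model, in the spirit of Maskin (1999). Our auction asks each customer only what a place is worth to her. Said (2012) obtains efficiency from sequential ascending auctions with arriving buyers, in a model where the length of the queue is not a decision. Bids for ranked positions appear in Edelman, Ostrovsky, and Schwarz (2007), and values that are additive over ranks appear in Derman, Lieberman, and Ross (1972). The comparison of stopping times in Lemma 4.1 is a standard lattice argument (Topkis, 1998).

### 1.2 Notation

We write $x^+=\max\{x,0\}$ and $\bar G=1-G$. Sets of customers are identified with their multisets of rewards. Thus $S+y$ and $S-y$ denote $S$ with one copy of $y$ added or removed.

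### 1.3 Organization of the paper

Section 2 defines the two models and the auction. Section 3 states the main theorem and its consequences. Section 4 proves it. Section 5 concludes, and Section 6 lists the symbols.

## 2 Environment

Customers arrive according to a Poisson process with rate $\lambda>0$. Their rewards are i.i.d. with an arbitrary distribution $F$ on $[0,R]$, and $Y$ denotes a draw from $F$. A customer with reward $r$ receives $r$ upon completing service and bears a cost $c(r)$ per unit of time in the system. Payments enter her payoff linearly. We assume that
$$
c \text{ is positive and continuous, and both } c(r) \text{ and } r/c(r) \text{ are nondecreasing.} \tag{2.1}
$$
Constant costs and affine costs $c_0+\gamma r$, with $c_0>0$ and $\gamma\ge0$, satisfy (2.1). Let $G$ be a distribution on $(0,\infty)$ with finite mean $m$. We consider two service models.

**The preemptive model.** The *line* consists of all customers in the system, in positions $1,2,\dots$. *Service epochs* form a renewal process with interarrival distribution $G$. At each epoch an index $\kappa$ is drawn with probability $p_\kappa$, where $p_1\ge p_2\ge\cdots$ sum to one. The customer in position $\kappa$, if there is one, is served and leaves.

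The M/M/$s$ queue of Scarsini and Shmaya, with rates $\mu_1\ge\dots\ge\mu_s$, is the case in which $G$ is exponential with rate $\mu=\sum_\kappa\mu_\kappa$ and $p_\kappa=\mu_\kappa/\mu$. With $p_1=1$ and general $G$, the model is a waiting list for goods that arrive by a renewal process.

**The nonpreemptive model.** There is one server. Service times are i.i.d. with distribution $G$ and are not known in advance. Neither the designer nor the customer can interrupt a service. The *line* consists of the waiting customers. A *service epoch* is a service completion, and we set $p_1=1$.

In both models the primitives are independent and the system starts empty. An *event* is an arrival or a service epoch. The *age* $a$ is the time since the last epoch in the preemptive model, and the elapsed service time in the nonpreemptive model. It is public and takes values in $\{a\ge0:\bar G(a)>0\}$. A decision to leave at the instant of an event takes effect after the event.

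### 2.1 Social Optimum

A planner knows the parameters and sees each reward upon arrival. A *policy* may at any time reorder the line, remove customers from it, and leave positions vacant or servers idle. It may use the whole past, but not the future.

Let $W(t)$ be the rewards collected minus the waiting costs incurred up to time $t$. Payments are transfers and do not enter $W$. A policy with welfare $W$ is *socially optimal* if the welfare $W'$ of every other policy satisfies
$$
\mathsf E W'(t)\le \mathsf E W(t)+o(t).
$$

### 2.2 The Auction

Suppose that a newcomer finds $n$ incumbents in line.

1. The incumbent in position $k$ bids $\delta_k\ge0$. The newcomer bids $\beta_k\ge0$ for each position $k$. Every bidder also names a real number, called a *label*, which serves only to break ties.
2. The newcomer *outbids* incumbent $k$ if $\beta_k>\delta_k$, or if $\beta_k=\delta_k$ and his label is higher than hers.
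3. The newcomer takes the position $j$ of the first incumbent he outbids. She and everyone behind her move back one position. If he outbids nobody, then $j=n+1$.
4. The newcomer pays $\sum_{k=j}^n\delta_k$, and each incumbent $k<j$ pays $\beta_k$. Payments go to the designer.

Anyone in line may leave at any time, free of charge. When a customer leaves the line, those behind her move up. Balking means leaving right after the auction.

The nonpreemptive model has two more rules. A free server is offered to the first customer in line, or to a newcomer who finds the system empty, and this customer must start service or leave. A newcomer who finds the server busy makes one additional bid $\beta_0\ge0$, which the customer in service pays.

None of these rules refers to $\lambda$, $F$, $R$, $c$, $G$, or $p$.

### 2.3 Strategies and Equilibrium

A *monotone profile* is given by measurable bid functions $b_k(r,a)\ge0$, nondecreasing in $r$, and a measurable exit set $L$ of triples $(k,r,a)$. A customer with reward $r$ uses the label $r$ and bids $b_k(r,a)$ for position $k$, both as a newcomer and as an incumbent. She leaves at the first moment at which her position, reward, and the age lie in $L$. We require that this moment be well defined, and that raising $k$ or lowering $r$ keep a triple in $L$. In the nonpreemptive model, she accepts the server if her reward exceeds a given cutoff.

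A line is *sorted* if its rewards are nonincreasing from front to back. Under a monotone profile, a newcomer outbids an incumbent exactly when his reward is higher. The line therefore stays sorted, and nobody reneges while someone behind her stays.

A monotone profile is an *equilibrium* if no customer can gain by deviating, starting from any sorted line, at any age, and in any auction with a newcomer whose reward is in $[0,R]$. The deviator may observe the whole history and all rewards, may deviate repeatedly, and may unsort the line.

This is an ex post notion, as in Bergemann and Välimäki (2010), so the incentives persist if customers observe less. With identical customers every line is sorted, and the profile is a Markov perfect equilibrium.

## 3 Universal Optimality of the Auction

A mechanism is *universally optimal* in a service model if, for all parameter values, it has an equilibrium whose outcome is socially optimal. We describe the equilibrium of the auction through a one-person problem.

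**Definition 3.1.** *Prices* are measurable functions $\beta_k(y,a)\in[0,R]$, for $k\ge0$. Given prices, let $\rho(r)=r$ in the preemptive model. In the nonpreemptive model, let
$$
\rho(r)=\big(r-c(r)m-X\big)^+,\qquad X=\lambda\int_0^\infty \bar G(u)\,\mathsf E\beta_0(Y,u)\,du. \tag{3.1}
$$
Thus $X$ is the expected payment during one service.

Consider a customer with reward $r$ in position $k\ge1$ at age $a$. She bears the cost $c(r)$ and may leave at any time.

- When a newcomer with reward $y$ arrives, she either pays $\beta_k(y,a)$ or drops to position $k+1$.
- At a service epoch an index $\kappa$ is drawn from $p$ and the age returns to $0$. She moves to position $k-1$ if $\kappa<k$, collects $\rho(r)$ and is done if $\kappa=k$, and stays put if $\kappa>k$.

Let $v_k(r,a)$ be her optimal expected payoff. Set $v_0=\rho$ and $d_k=v_k-v_{k+1}$.

The prices are *sincere* if $\beta_k=d_k$ for all $k\ge0$. In the associated *sincere profile*, a customer bids $d_k(r,a)$ for position $k$, leaves when $v_k(r,a)=0$, and accepts the server when $\rho(r)>0$.

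In words, a sincere bid is what one step in the line is worth to the bidder, given that future newcomers bid in the same way.

**Theorem 3.2.** *Fix any parameters satisfying (2.1).*

*(a) Sincere prices exist in both models. In the M/M/$s$ queue they can be chosen independent of the age.*

*(b) Every sincere profile is a monotone equilibrium, and its outcome is socially optimal. Hence the auction is universally optimal in both models.*

*(c) In the preemptive model, every monotone equilibrium has sincere bids and a socially optimal outcome.*

**Example 3.3.** In the M/M/$s$ queue, let $M_k=\mu_1+\dots+\mu_k$, with $\mu_k=0$ for $k>s$. The sincere values satisfy
$$
M_k\,v_k(r)=\Big(\mu_k r+M_{k-1}v_{k-1}(r)-c(r)-\lambda\,\mathsf E\min\{d_k(r),d_k(Y)\}\Big)^+ .
$$
Take one server, $\lambda=\mu=c=1$, and rewards $2$ and $6$ with equal probability. The values of positions $1,2,3,4$ are $(0.5,0,0,0)$ for the low type and $(3.9,2.2,0.8,0)$ for the high type. The bids are $(0.5,0,0,0)$ and $(1.7,1.4,0.8,0)$. A low type stays only if she is alone, and up to three high types stay. A high type in position $1$ pays $0.5$ whenever a low type arrives and balks because of her. Welfare per unit of time is $2.2$.

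The theorem also solves the planner's problem.

**Corollary 3.4.** *In both models there is a socially optimal policy that sorts the line by reward and keeps the $k$-th customer if and only if her reward exceeds a cutoff $\hat r_k(a)$. The cutoff is nondecreasing in $k$ and does not depend on the other customers. In the nonpreemptive model, the policy starts serving the first customer if $\rho(r)>0$, and otherwise dismisses the whole line.*

*Proof.* This is the outcome of a sincere profile. Section 4.1 shows that $v_k$ is continuous and nondecreasing in $r$ and nonincreasing in $k$. ∎

**Corollary 3.5.** *In the M/M/$s$ queue with identical customers, the auction has a socially optimal equilibrium in which customers are served FCFS, no service is interrupted or moved to a slower server, and nobody who joins later reneges.*

*Proof.* Use age-independent sincere prices. No newcomer outbids anyone, so positions only improve, and $v_k$ is nonincreasing in $k$. ∎

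Thus the preemption that Scarsini and Shmaya prove unavoidable without payments can be replaced by bids. If exact ties were instead awarded to the newcomer, identical customers would be served LCFS-PR and incumbents would never pay. In this sense the auction contains Hassin's regime.

**Remark 3.6 (Rejoining and revenue).** Section 4.3 shows that a newcomer's equilibrium payoff is his marginal contribution to the value of the line. It follows that a customer in position $k$ of a sorted line who leaves and rejoins at once obtains at most $v_k(r_k,a)-\sum_{j>k}d_{j-1}(r_j,a)$. This is no more than she gets by staying.

The auction never runs a deficit. If customers can enter only once, the revenue of each auction can be given to the next newcomer without changing incentives. Customers then keep the entire surplus.

**Remark 3.7 (Payments are needed).** The money-burning argument of Hartline and Roughgarden (2008) shows that, with private rewards, no regime without payments is even approximately universally optimal.

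Take an M/M/1 queue with $\mu=c=1$ and large $\lambda$. Let $F$ be the unit exponential distribution conditioned on $[0,2\log\lambda]$, with density $f$. In a steady-state equilibrium without payments, let $x(r)$ be the probability that type $r$ is served. By the envelope theorem her payoff is $\int_0^r x$. Since $1-F\le f$, the welfare rate is
$$
\lambda\int(1-F)x\le\lambda\int fx\le\mu=1.
$$
A planner who admits only the top $1/\lambda$ fraction of types, and only to an empty system, obtains at least $\tfrac12\log\lambda-O(1)$.

**Remark 3.8 (Scope).** The bid $\beta_0$ affects only another customer's payment, so sincerity in that bid is only weakly optimal. This is why part (c) concerns the preemptive model. We make no claim about nonmonotone equilibria or about play that starts from an unsorted line. As in Scarsini and Shmaya, the customers use their knowledge of the parameters to play the equilibrium.

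## 4 Proof of the Main Result

### 4.1 The Value of a Position

Fix prices $\beta$. Let $q(a)=e^{-\lambda a}\bar G(a)$ and $P_k=p_1+\dots+p_k$. An *array* is a family of measurable functions $w_k(r,a)\in[0,R]$, for $k\ge0$, with $w_0=\rho$. For $k\ge1$, define
$$
\begin{aligned}
A_k(r,a)&=\mathsf E\max\{w_k(r,a)-\beta_k(Y,a),\,w_{k+1}(r,a)\},\\
B_k(r)&=P_{k-1}w_{k-1}(r,0)+p_k\rho(r)+(1-P_k)w_k(r,0),\\
J_k(r;a,t)&=\int_a^t q(u)\big(\lambda A_k(r,u)-c(r)\big)\,du+B_k(r)\int_{(a,t]}e^{-\lambda u}\,G(du).
\end{aligned}
$$
The ratio $J_k(r;a,t)/q(a)$ is the payoff from staying until the next event, or until age $t$ if that comes first, when $w$ values the state after the event. Define the array $Tw$ by
$$
(Tw)_k(r,a)=\frac1{q(a)}\max_{t\in[a,\infty]}J_k(r;a,t),\qquad k\ge1.
$$
The maximum is attained and there is a smallest maximizer, because $J_k$ is right-continuous in $t$ and jumps only upward.

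If $w=Tw$, additivity of $J_k$ over intervals gives
$$
q(a)w_k(r,a)\ \ge\ J_k(r;a,t)+q(t)w_k(r,t),\qquad t\ge a, \tag{4.1}
$$
with equality whenever $t$ does not exceed some maximizer. In particular, $qw_k$ vanishes at every maximizer, and leaving at the first zero of $w_k$ attains the maximum.

**Lemma 4.1.** *For any prices, $v$ is the unique array with $v=Tv$. It is optimal to pay when $\beta_k<d_k$, to drop back when $\beta_k>d_k$, to do either in a tie, and to leave when $v_k=0$. For every $k\ge0$, both $v_k$ and $d_k$ are nonnegative and nondecreasing in $r$.*

*Proof.* Let $w$ be any fixed point, and use the strategy in the statement with $w$ in place of $v$. For every $n$, the value $w_k(r,a)$ equals the expected payoff through the $n$-th event plus the expected value of $w$ afterward, counted as zero if the customer is gone. Hence her expected time in line is at most $R/c(0)$. Events do not accumulate, so she is almost surely gone after finitely many of them. Letting $n\to\infty$ shows that the strategy earns $w$. For any other strategy the equality becomes an inequality, and $w\ge0$ shows that the strategy earns at most $w$. Thus $w=v$.

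It remains to construct a fixed point with the stated monotonicity. Write $\Delta_k=w_k-w_{k+1}$. Call an array *regular* if, for all $k\ge0$,

- (i) $\Delta_k$ is nonnegative and nondecreasing in $r$;
- (ii) $w_k(r,a)/c(r)$ is nondecreasing in $r$.

By (2.1) and $X\ge0$, the function $\rho/c$ is nondecreasing, and hence so is $\rho$. The array $(\rho,0,0,\dots)$ is therefore regular. Since $T$ is monotone, its iterates from this array increase to a limit, which is a fixed point by monotone convergence. Regularity passes to limits, and (ii) implies that $w_k$ is nondecreasing in $r$. So it suffices to show that $Tw$ is regular whenever $w$ is.

*Property (ii).* Since $\beta_k\ge0$ and $c$ is nondecreasing, $A_k/c$ and $B_k/c$ are nondecreasing in $r$. Therefore
$$
J_k(r;t',t)/c(r)\ \text{ is nondecreasing in } r,\quad\text{for all } t'\le t. \tag{4.2}
$$
Taking maxima gives (ii) for $Tw$.

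*Property (i) for $k\ge1$.* Direct computation gives
$$
\begin{aligned}
A_k-A_{k+1}&=\mathsf E\big[(\Delta_k-\beta_k(Y,a))^++\min\{\Delta_{k+1},\beta_{k+1}(Y,a)\}\big],\\
B_k-B_{k+1}&=P_{k-1}\Delta_{k-1}+(p_k-p_{k+1})(\rho-w_k)+(1-P_{k+1})\Delta_k,
\end{aligned} \tag{4.3}
$$
where the second line is evaluated at age $0$. Since $\rho-w_k=\Delta_0+\dots+\Delta_{k-1}$, both expressions are nonnegative and nondecreasing in $r$.

Fix $a$, and write $J_k(r;t)$ for $J_k(r;a,t)$. By (4.3), the difference $D(r;t)=J_k(r;t)-J_{k+1}(r;t)$ is nonnegative and nondecreasing in both $r$ and $t$. In particular, $(Tw)_k\ge(Tw)_{k+1}$.

Let $r<r'$. Let $t$ maximize $J_k(r;\cdot)$, and let $t'$ maximize $J_{k+1}(r';\cdot)$. It suffices to prove that
$$
J_k(r';\max\{t,t'\})+J_{k+1}(r;\min\{t,t'\})-J_k(r;t)-J_{k+1}(r';t')\ge0.
$$
If $t\le t'$, the left side is $D(r';t')-D(r;t)\ge0$. If $t>t'$, it equals
$$
\big[D(r';t')-D(r;t')\big]+\big[J_k(r';t',t)-J_k(r;t',t)\big].
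$$
The first bracket is nonnegative. Optimality of $t$ gives $J_k(r;t',t)\ge0$, so the second bracket is nonnegative by (4.2).

*Property (i) for $k=0$.* Since $q(a)-q(t)=\lambda\int_a^tq(u)\,du+\int_{(a,t]}e^{-\lambda u}G(du)$, we have
$$
q(a)\rho-J_1(r;a,t)=q(t)\rho+\int_a^tq(u)\big(\lambda(\rho-A_1)+c\big)\,du+(\rho-B_1)\int_{(a,t]}e^{-\lambda u}G(du).
$$
Here $\rho-A_1=\Delta_0+\mathsf E\min\{\Delta_1,\beta_1\}$ and $\rho-B_1=(1-p_1)\Delta_0(r,0)$. Every term on the right is nonnegative and nondecreasing in $r$. So is the minimum over $t$, which equals $q(a)(\rho-(Tw)_1)$. ∎

The lemma holds for arbitrary prices. This allows a fixed-point argument.

**Lemma 4.2.** *Sincere prices exist. In the M/M/$s$ queue they can be chosen independent of the age.*

*Proof.* Prices, up to null sets, form a closed convex subset $\mathcal K$ of the Banach space with norm
$$
\|\beta\|=\sum_{k\ge0}2^{-k}\int_0^\infty\bar G(a)\,\mathsf E|\beta_k(Y,a)|\,da.
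$$
Changing $\beta$ on a null set changes neither $X$ nor $T$. By Lemma 4.1, $\Gamma(\beta)=(d_k)_{k\ge0}$ defines a map from $\mathcal K$ to itself. Schauder's theorem states that such a map has a fixed point if it is continuous and its image is relatively compact.

We use two estimates that are uniform in $\beta$. First, $v_k$ and $\rho-v_k$ are nondecreasing in $r$. Hence, for $r<r'$,
$$
0\le v_k(r',a)-v_k(r,a)\le\rho(r')-\rho(r)\le r'-r.
$$
Second, let $\omega(du)=q(u)\,du+G(du)$ and $C_0=(\lambda+1)R+c(R)$. For $k\ge1$ and $a<a'$, the definition of $T$ gives
$$
|q(a)v_k(r,a)-q(a')v_k(r,a')|\le C_0\,\omega((a,a']).
$$
The right side tends to zero as $a'\downarrow a$.

Given a sequence $\beta^n$ with values $v^n$, extract a subsequence along which $v^n_k(r,a)$ converges for all $k$ and all rational $r$ and $a$. The two estimates extend the convergence to every $(r,a)$. By dominated convergence, $\Gamma(\beta^n)$ converges in norm along this subsequence. So the image of $\Gamma$ is relatively compact.

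Suppose also that $\beta^n\to\beta$. Then $X^n\to X$, and along the subsequence $J_k^n(r;a,t)$ converges uniformly in $t$. The limit of $v^n$ is therefore a fixed point of the operator $T$ associated with $\beta$. By Lemma 4.1, it is the value for $\beta$. The argument applies to every subsequence, so $\Gamma$ is continuous.

A fixed point of $\Gamma$ satisfies $\beta=d$ almost everywhere. Replacing $\beta$ by $d$ everywhere leaves $v$ unchanged and gives sincere prices. In the M/M/$s$ queue, apply the same argument to the age-independent prices. They form a closed convex set that $\Gamma$ maps into itself. ∎

### 4.2 Auxiliary Lemmata

From now on the prices are sincere, and $A_k$, $B_k$, $J_k$ are computed from $v$. For a set $S$ with rewards $r_1\ge\dots\ge r_n$, define
$$
\Phi(S,a)=\sum_{k=1}^n v_k(r_k,a),\qquad \Phi^+(S)=\sum_{k=1}^nB_k(r_k).
$$
We omit the age when it is fixed. The first lemma describes what happens to $\Phi$ at an event.

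**Lemma 4.3.**

*(a) If $S'\subseteq S$, then $\Phi(S')\le\Phi(S)$.*

*(b) For every $y$,*
$$
\Phi(S+y)=\Phi(S)+v_1(y)-\sum_{k=1}^n\min\{d_k(r_k),d_k(y)\}.
$$
*In particular, $\Phi(S+y)\ge\Phi(S)+v_{n+1}(y)$, with equality if no reward in $S$ is below $y$.*

*(c) The numbers $e_j=\rho(r_j)+\Phi(S-r_j,0)$ satisfy $e_1\ge\dots\ge e_n\ge\Phi(S,0)$. Place $S$ in any distinct positions and draw an index from $p$. Add $\rho$ of the selected customer, if any, to $\Phi(\cdot,0)$ of the others. The expected sum is at most $\Phi^+(S)$, with equality if $S$ is sorted in positions $1,\dots,n$.*

*(d) In the nonpreemptive model, $\Phi^+(S)=e_1$ for nonempty $S$. Moreover, $\Phi^+$ is nondecreasing under inclusion, and $\Phi^+(S+y)\le\Phi^+(S)+\rho(y)$.*

*Proof.* (a) The $k$-th highest reward in $S'$ is at most $r_k$, and $v_k$ is nonnegative and nondecreasing.

(b) Let $j$ be the rank of $y$ in $S+y$. Then
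$$
\Phi(S+y)-\Phi(S)=v_j(y)-\sum_{k\ge j}d_k(r_k)=v_1(y)-\sum_{k<j}d_k(y)-\sum_{k\ge j}d_k(r_k).
$$
By Lemma 4.1, each subtracted term is the smaller of $d_k(y)$ and $d_k(r_k)$. The last assertion follows by bounding each minimum by $d_k(y)$.

(c) At age $0$, we have $e_j-e_{j+1}=(\rho-v_j)(r_j)-(\rho-v_j)(r_{j+1})\ge0$. Also, $e_n-\Phi(S,0)=(\rho-v_n)(r_n)\ge0$. If customer $j$ is placed in position $\kappa(j)$, the expected sum is
$$
\Phi(S,0)+\sum_jp_{\kappa(j)}\big(e_j-\Phi(S,0)\big).
$$
Since $p$ is nonincreasing, this is largest when $\kappa(j)=j$. In that case customer $k$ contributes $B_k(r_k)$.

(d) Here $\Phi^+(S)=\sum_kv_{k-1}(r_k,0)$. The arguments for (a) and (b) apply with all indices lowered by one. ∎

The second lemma describes what happens between events.

**Lemma 4.4.** *Suppose the line holds $S$ at age $a$; in the nonpreemptive model, suppose the server is busy. Remove customers in any nonanticipating way until the next event or a fixed deadline, whichever comes first. Let $S'$ be the remaining set, $a'$ the age at that moment, and $C$ the waiting cost incurred in the line. Define*
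$$
Z=\begin{cases}
\Phi(S'+Y,a')-v_1(Y,a')&\text{at an arrival with reward }Y,\\
\Phi^+(S')&\text{at a service epoch},\\
\Phi(S',a')&\text{at the deadline}.
\end{cases}
$$
*Then $\mathsf E[Z-C]\le\Phi(S,a)$. Equality holds if the customer of rank $k$ leaves at a maximizer of $J_k(r_k;a,\cdot)$, and no later than those ranked ahead of her.*

*Proof.* Sincerity gives $A_k(r,u)=v_k(r,u)-\mathsf E\min\{d_k(r,u),d_k(Y,u)\}$. By Lemma 4.3(b),
$$
\sum_kA_k(r_k,u)=\mathsf E\big[\Phi(S+Y,u)-v_1(Y,u)\big].
$$
Suppose first that nobody is removed before the deadline, which falls at age $t$. Summing (4.1) over the customers and dividing by $q(a)$ gives the claim.

In general, nothing but the passage of time is observed before the next event. Conditionally on any randomization, removals therefore occur at finitely many fixed ages. Apply the first case between successive removals, and apply Lemma 4.3(a) at each removal.

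Under the stated exit rule, (4.1) is an equality, each departing customer has value zero, and the remaining customers keep their ranks. So every step is an equality. ∎

### 4.3 The Proof

*Proof of Theorem 3.2.* Part (a) is Lemma 4.2. We prove (b) in five steps and then turn to (c).

**Step 1: Payoffs under a sincere profile.** The profile is monotone by Lemma 4.1. Consider a customer with reward $r$ in position $k$ of a sorted line. She pays $d_k(y,a)$ if the newcomer's reward satisfies $y\le r$, and she drops one position if $y>r$. Nobody ahead of her reneges before she does. If someone ahead of her declines the server, then $\rho(r)=0$ and her own value is zero.

She is thus following an optimal strategy in the problem of Definition 3.1, and her payoff is $v_k(r,a)\ge0$. It follows that her expected time in line is at most $R/c(0)$. By Markov's inequality, the line $S_t$ at time $t$ satisfies
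$$
\mathsf E|S_t|\le\lambda\int_0^t\min\Big\{1,\frac{R}{c(0)u}\Big\}\,du=o(t). \tag{4.4}
$$

**Step 2: Welfare in the preemptive model.** Take any policy. Apply Lemma 4.4 between events, with deadline $t$, and Lemma 4.3(c) at each service epoch. Summing gives
$$
\mathsf EW(t)+\mathsf E\Phi(S_t,a_t)\le\mathsf E\sum_{i}v_1(Y_i,a_i), \tag{4.5}
$$
where the sum is over the arrivals up to time $t$, with rewards $Y_i$ and ages $a_i$. The summation is justified by dominated convergence: there are finitely many events by time $t$, and $\Phi$ is at most $R$ times the number of arrivals.

The right side of (4.5) does not depend on the policy, and $\Phi\ge0$. Under a sincere profile, (4.5) is an equality, and $\mathsf E\Phi(S_t,a_t)\le R\,\mathsf E|S_t|=o(t)$. Hence the outcome is socially optimal.

**Step 3: Welfare in the nonpreemptive model.** Take any policy. Let $\Psi_t$ equal $\Phi(S_t,a_t)$ if the server is busy and $\Phi^+(S_t)$ if it is idle. Let $\widetilde W(t)$ be the sum of $r-c(r)m-X$ over the services started by time $t$, minus the waiting costs incurred in the line.

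While the server is busy, Lemma 4.4 applies. While it is idle, Lemma 4.3(d) shows that waiting and removals do not raise $\widetilde W+\Psi$, and that an arrival raises it by at most $\rho(Y)$. Starting the service of customer $j$ does not raise it either, because
$$
r_j-c(r_j)m-X+\Phi(S-r_j,0)\le e_j\le\Phi^+(S).
$$
Thus each arrival contributes at most $\rho(Y)$ if the server is idle, and $v_1(Y,a)=\rho(Y)-\beta_0(Y,a)$ if it is busy. Let $K(t)$ be the sum of $\beta_0(Y_i,a_i)$ over the arrivals up to time $t$ that find the server busy. Summing as in Step 2,
$$
\mathsf E\widetilde W(t)+\mathsf EK(t)+\mathsf E\Psi_t\le\lambda t\,\mathsf E\rho(Y). \tag{4.6}
$$

Under a sincere profile, (4.6) is an equality. Indeed, when the server becomes free, either the first customer has $\rho>0$ and starts service, or $\Phi^+=0$ and everyone leaves. An arrival at an idle server finds an empty line. By (4.4), we also have $\mathsf E\Psi_t=o(t)$.

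It remains to compare $\widetilde W+K$ with $W$. Given the past at the start of a service, its expected length is $m$, and the expected sum of $\beta_0$ over the arrivals during it is $X$. Replacing $m$ and $X$ in $\widetilde W(t)$ by these realized quantities leaves the expectation unchanged. After this replacement, $\widetilde W(t)+K(t)$ differs from $W(t)$ only through the unfinished part of the service in progress at time $t$.

Let $N(t)$ be the number of arrivals by time $t$, and let $\sigma_1,\sigma_2,\dots$ be the successive service times. The expected absolute difference is at most
$$
R+\big(c(R)+\lambda R\big)\,\mathsf E\max_{i\le N(t)}\sigma_i .
$$
For every $h$, the last expectation is at most $h+\lambda t\,\mathsf E[\sigma_1;\sigma_1>h]$, so it is $o(t)$. Therefore every policy satisfies $\mathsf EW(t)\le\lambda t\,\mathsf E\rho(Y)+o(t)$, and a sincere profile attains this bound.

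**Step 4: Incumbents do not deviate.** Fix a customer, Dora, with reward $r$. She plays any strategy, and all others follow a sincere profile. Let $Q$ be the set of customers ahead of her, and suppose that $Q$ is initially sorted. We claim that her continuation payoff is at most
$$
U(Q,a)=\Phi(Q+r,a)-\Phi(Q,a)\ge0. \tag{4.7}
$$

A newcomer is placed at the *first* incumbent he outbids. So Dora cannot keep him behind a member of $Q$ whose reward is lower than his. It follows that $Q$ stays sorted, and that its members' positions and exits do not depend on anyone behind them.

Between events, apply Lemma 4.4 twice: as an inequality to $Q+r$, with the actual departures, and as an equality to $Q$. Subtracting shows that $U(Q,a)$ is at least the expectation of the following terminal amount minus Dora's waiting cost. With $Q'$ denoting what remains of $Q$, the amount is

- $0$, if she has left;
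- $\Phi(Q'+r+y)-\Phi(Q'+y)$, at an arrival with reward $y$;
- $\Phi^+(Q'+r)-\Phi^+(Q')$, at a service epoch.

We check that this amount bounds her expected payoff at the event plus the new value of $U$, which we set to zero once she is out of the line.

*An arrival.* If the newcomer ends up ahead of Dora, she pays nothing, and the amount is exactly $U(Q'+y)$. Otherwise he outbids nobody in $Q'$, so no reward in $Q'$ is below $y$. Dora is in position $k=|Q'|+1$ and pays $d_k(y)$. By Lemma 4.3(b),
$$
\Phi(Q'+y)=\Phi(Q')+v_k(y),\qquad \Phi(Q'+r+y)\ge\Phi(Q'+r)+v_{k+1}(y).
$$
So the amount is at least $U(Q')-d_k(y)$. This holds for each $y$, and so it remains valid if she sees $y$ before bidding.

*An epoch in the preemptive model.* Apply Lemma 4.3(c) as an inequality to $Q'+r$, in its actual order, and as an equality to $Q'$. Subtracting gives the bound.

*An epoch in the nonpreemptive model.* Suppose that the first member of $Q'$, with reward $r_1$, accepts the server. By Lemma 4.3(c) and (d),
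$$
\Phi^+(Q')=\rho(r_1)+\Phi(Q'-r_1,0),\qquad \Phi^+(Q'+r)\ge\rho(r_1)+\Phi(Q'-r_1+r,0).
$$
So the amount is at least $U(Q'-r_1,0)$. Otherwise $Q'$ is empty or all its members leave, and $\Phi^+(Q')=0$. Dora is then offered the server. Future newcomers bid sincerely, so the offer is worth at most $\rho(r)\le\Phi^+(Q'+r)$.

Iterating, her expected payoff through the $n$-th event is at most the initial value of $U$. Monotone convergence, applied separately to rewards and to costs, proves the claim.

If the line is sorted and Dora is in position $k$, then $U(Q,a)=v_k(r,a)$ by Lemma 4.3(b). By Step 1, the profile earns her exactly this amount. It also attains the bound at an auction: the amount is $v_{k+1}(r)$ if $y>r$ and $v_k(r)-d_k(y)$ if $y\le r$. So she cannot gain by deviating.

**Step 5: Newcomers do not deviate.** Suppose that Dora arrives at a sorted line $S$ with rewards $r_1\ge\dots\ge r_n$. Whatever she bids, she takes some position $j$ behind $Q=\{r_1,\dots,r_{j-1}\}$ and pays $\sum_{k\ge j}d_k(r_k)$. By Step 4, her payoff is at most
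$$
\begin{aligned}
\Phi(Q+r)-\Phi(Q)-\sum_{k\ge j}d_k(r_k)
&=\Phi(Q+r)+\sum_{k\ge j}v_{k+1}(r_k)-\Phi(S)\\
&\le\Phi(S+r)-\Phi(S).
\end{aligned}
$$
The inequality follows by adding $r_j,\dots,r_n$ one at a time and using Lemma 4.3(b). Following the profile puts her in her sorted position and attains this bound. Her bid $\beta_0$ does not affect her payoff. If she finds the server idle, the profile earns $\rho(r)$, which is the most she can get. This proves (b).

**Part (c).** Consider a monotone equilibrium of the preemptive model, with bids $b$. Let $V_k(r,a)$ be the payoff of a customer with reward $r$ in position $k$ of a sorted line, and set $V_0=r$. Under a monotone profile this payoff does not depend on the other customers' rewards. She can always leave, so $0\le V_k\le r$.

Take a line of $k$ customers and a newcomer, all with reward $r$. Under the profile, the newcomer takes position $k+1$ and the last incumbent pays $b_k(r,a)$. The newcomer could instead take position $k$ at the price $b_k(r,a)$, by raising that bid. The last incumbent could instead drop to position $k+1$ for free, by lowering her label. The line is sorted in either case, and neither deviation is profitable. Hence
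$$
b_k=V_k-V_{k+1},\qquad k\ge1.
$$
Set $b_0=V_0-V_1$, which plays no role in this model. Then $b$ is a family of prices. Compute $A_k$, $B_k$, and $J_k$ from the array $V$ and these prices.

Since $b_k$ is nondecreasing in the reward, paying exactly when $y\le r$ attains the maximum in $A_k$. Therefore $V_k(r,a)=J_k(r;a,t)/q(a)$, where $t$ is the exit age that the profile prescribes.

Now let the last of $k$ customers with reward $r$ choose any other exit age $t$, and return to the profile after the next event. Departures ahead of her can only help, because $A_k$ and $B_k$ are nonincreasing in $k$ by (4.3). She thus earns at least $J_k(r;a,t)/q(a)$.

In equilibrium this deviation is unprofitable, so $V=TV$ and the prescribed exit ages are maximizers. By Lemma 4.1, $V$ is the value for the prices $b$, which are therefore sincere. The equality conditions of Lemmata 4.3(c) and 4.4 hold, and so does (4.4), because payoffs are nonnegative. Step 2 then shows that the outcome is socially optimal. ∎

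## 5 Conclusions

Hassin's regime achieves efficiency by making the marginal customer harmless to everyone else. This cannot be done when rewards differ or when service cannot be interrupted. We have shown that the remaining harm splits into pairwise terms, and that the customers' own bids measure these terms exactly. One auction with no parameters then achieves the social optimum with private rewards, both in the M/M/$s$ queue and in the M/G/1 queue without preemption.

Two cases remain open. The first is that of unrelated rewards and waiting costs, for which the monotonicity in Lemma 4.1 fails. For example, take one unit-rate exponential server and no further arrivals. The type $(r,c)=(4.5,2)$ bids $2$ for position $1$ and $0.5$ for position $2$, whereas the type $(10,1)$ bids $1$ for each. The second is that of several servers without preemption. There the planner may want to reserve a server for future high-reward customers, and our additive representation of the value of a line need not hold.

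## 6 List of symbols

| Symbol | Meaning |
|---|---|
| $a$ | age |
| $A_k$, $B_k$ | value of position $k$ at an arrival and at a service epoch |
| $c(r)$ | waiting cost rate |
| $d_k$ | $v_k-v_{k+1}$, the sincere bid for position $k$ |
| $F$, $R$, $Y$ | reward distribution, its upper bound, and a draw from it |
| $G$, $m$ | service distribution and its mean |
| $J_k$, $T$ | payoff integral and optimality operator of Section 4.1 |
| $p_k$, $P_k$ | probability that an epoch selects position $k$, and its partial sums |
| $q(a)$ | $e^{-\lambda a}\bar G(a)$ |
| $v_k$ | value of position $k$ |
| $W(t)$ | welfare up to time $t$ |
| $X$ | expected payment during a service, defined in (3.1) |
| $\beta_k$, $\delta_k$ | bids of the newcomer and of incumbent $k$ |
| $\lambda$ | arrival rate |
| $\rho$ | value of being served, or of being offered the server |
| $\Phi$, $\Phi^+$ | value of a line, and its value at a service epoch |
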